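\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SL}{\operatorname{SL}}
\title{Modular equations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A theorem of Cummins and Gannon says that a complex series $q^{-1}+O(q)$ which satisfies enough modular equations is either a Laurent polynomial or the Hauptmodul of a genus zero group. Their proof is analytic.

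We classify the series $q^{-1}+O(q)$ over a field of any characteristic $p>0$ which satisfy modular equations of all but finitely many prime orders. Apart from $q^{-1}$ and $q^{-1}\pm q$, they are reductions of rational Hauptmoduln of level prime to $p$. This follows from a converse theorem valid in every genus: a finitely generated one-dimensional algebra of Laurent series over $\overline{\F}_p$ which contains a series with a pole, and is stable under almost all Hecke operators, consists of rational functions or of modular functions.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $f=q^{-1}+\sum_{n\geq1}a_nq^n$ be a formal series over a field, and let $\ell$ be a prime other than the characteristic. We say that $f$ satisfies a \emph{modular equation of order $\ell$} if there is a polynomial $\Phi_\ell(X,Y)$ such that
\begin{equation}\label{eq:modeq}
 \bigl(Y-f(q^\ell)\bigr)\prod_{\zeta^\ell=1}\bigl(Y-f(\zeta q^{1/\ell})\bigr)=\Phi_\ell(f,Y).
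\end{equation}
The classical example is $j-744$. The \emph{trivial} series $q^{-1}$ and $q^{-1}\pm q$ satisfy \eqref{eq:modeq} for all odd $\ell$. Each McKay--Thompson series of the Monster satisfies it for all but finitely many $\ell$, by the replication identities of Borcherds \cite{B}.

Mahler \cite{Mahler} began the study of \eqref{eq:modeq} as an equation for an unknown series. Kozlov \cite{Kozlov} proved that $j-744$ is the only nontrivial complex series with modular equations of all orders. Cummins and Gannon \cite{CG} then showed that a complex series with modular equations of all orders congruent to $1$ modulo a fixed integer is either a Laurent polynomial or a Hauptmodul. This explains the genus zero property in moonshine. For related work, see \cite{Carnahan,CM,Gannon,Tomiyama}.

The method of \cite{CG} treats $f$ as a holomorphic function and builds a Fuchsian group from its fibres. It leaves open what happens in characteristic $p$, where there is no upper half-plane and where there might be solutions which do not lift. We know of no earlier classification in any positive characteristic. Our main result gives one for every $p$, including $2$ and $3$.

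\begin{theorem}\label{thm:main}
Let $f=q^{-1}+O(q)$ be a nontrivial series over a field of characteristic $p>0$ which satisfies \eqref{eq:modeq} for all but finitely many primes $\ell$. Then $f$ is the reduction modulo $p$ of a series $J=q^{-1}+O(q)$ with coefficients in $\Z_{(p)}$ and with the following properties.
\begin{enumerate}
\item It is the Hauptmodul of a genus zero group $\Gamma\subset\operatorname{PGL}_2^+(\Q)$ which contains $\Gamma(N)$ with finite index, for some $N$ prime to $p$.
\item It satisfies a modular equation of each prime order $\ell\ne p$ for which $f$ does.
\end{enumerate}
\end{theorem}

In particular, positive characteristic produces no new solutions, and Kozlov's characterization of $j$ remains true there.

\begin{corollary}\label{cor:main}
Let $f=q^{-1}+O(q)$ be a series over a field of characteristic $p>0$.
\begin{enumerate}
\item It satisfies \eqref{eq:modeq} for all but finitely many $\ell$ if and only if it is the reduction of a series $q^{-1}+O(q)$ over $\Z_{(p)}$ with the same property.
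\item If it satisfies \eqref{eq:modeq} for all $\ell\ne p$, then it is trivial or equal to $j-744$.
\end{enumerate}
\end{corollary}
\begin{proof}
For a solution over $\Z_{(p)}$, the polynomial $\Phi_\ell$ has coefficients in $\Z_{(p)}$, because the series has leading coefficient $1$. Thus \eqref{eq:modeq} can be reduced modulo $p$, and (1) follows from Theorem~\ref{thm:main}.

For (2), let $J$ be the lift of a nontrivial $f$. Take the least $N$ prime to $p$ for which $J$ is invariant under $\Gamma_1(N)$, and suppose that a prime $\ell$ divides $N$. Then $\sum_{b\bmod\ell}J((\tau+b)/\ell)$ is invariant under $\Gamma_1(N)$, and by \eqref{eq:modeq} so is $J(\ell\tau)$. Hence the stabilizer of $J$ in $\SL_2(\Z)$ is a congruence subgroup containing
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\N/\ell&1\end{smallmatrix}\right)$.
Such a subgroup contains $\Gamma_1(N/\ell)$, contrary to minimality. So $N=1$ and $J=j-744$.
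\end{proof}

Our hypothesis is the one satisfied by the McKay--Thompson series. We do not treat the hypothesis of \cite{CG} in which the orders lie in a single residue class.

Theorem~\ref{thm:main} comes from a converse theorem which makes no assumption on the genus. Let $k:=\overline{\F}_p$, and define the Hecke operators on $k((q))$ by
\[
 T_\ell\Bigl(\sum_n a(n)q^n\Bigr):=\sum_n\bigl(\ell a(\ell n)+a(n/\ell)\bigr)q^n.
\]

\begin{theorem}\label{thm:ring}
Let $R\subset k((q))$ be a finitely generated $k$-algebra of dimension one which is not contained in $k[[q]]$. Suppose that $T_\ell R\subset R$ for all but finitely many primes $\ell$. Then either $R\subset k(q)$, or there is an $N$ prime to $p$ such that $R$ consists of $q$-expansions of functions on the modular curve $X(N)_k$.
\end{theorem}

The proof begins by constructing a unit which is an eigenvector for the multiplicative Hecke operators. Its logarithmic derivative agrees with the Eisenstein series of weight $2$, except at finitely many primes. A calculation with derivations removes these primes and shows that $R$ is algebraic over $k(j)$ or $k(q)$. A second unit, which separates the cusps of any noncongruence covering, shows that no such covering occurs. In genus zero, we then recover $\Gamma$ from the expansions of $f$ at the cusps.

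\section*{Notation}
The letters $\ell,m$ denote primes other than $p$, and ``almost all'' means all but finitely many. Fix a place of $\overline\Q\subset\mathbb C$ with residue field $k$. For $x\in\Z_{(p)}$, let $e(x)$ be the reduction of $\exp(2\pi ix)$, so that $e\colon\Z_{(p)}/\Z\to k^\times$ is an isomorphism. We work in
\[
 K:=\bigcup_{p\nmid n}k((q^{1/n})),
\]
with its valuation $\ord$ and the derivation $\Theta:=q\frac{d}{dq}$, whose kernel is $K^p$. For a subfield $F\subset K$, we write $F^a$ for its algebraic closure in $K$. The automorphism $\varphi$ of $K$ raises coefficients to the $p$th power. We write $\sigma_1(n)$ for the sum of the divisors of $n$.

For $0<r\in\Z_{(p)}^\times$ and $b\in\Z_{(p)}$, the matrix $[r,b]:=\left(\begin{smallmatrix}r&b\\0&1\end{smallmatrix}\right)$ acts on $K$ from the right by $q^x|[r,b]:=e(bx)q^{rx}$. Put
\[
 V_\ell g:=g|[\ell,0],\qquad
 H_\ell:=\{[\ell,0]\}\cup\{[1/\ell,b/\ell]:0\leq b<\ell\}.
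\]
For $g\in k((q))$, we have $T_\ell g=\sum_{\gamma\in H_\ell}g|\gamma$. The multiplicative Hecke operator (cf.\ \cite{Guerzhoy}) is $N_\ell g:=\prod_{\gamma\in H_\ell}g|\gamma$. On $k((q))$, the $N_\ell$ commute with each other, and $T_\ell$ and $N_\ell$ commute with $\varphi$ and with $V_m$ for $m\neq\ell$.

\section*{Use of generative AI}
This paper was written by an AI system. The proofs use no machine computation and have not been formally verified.

\section{Hecke rings}\label{sec:rings}

We first turn stability under $T_\ell$ into a statement about correspondences. The following observation takes care of separability throughout the paper.

\begin{lemma}\label{lem:sep}
Let $F\subset K$ be finitely generated of transcendence degree one over $k$, with $\Theta F\ne0$. Then $F\cap K^{p^i}=F^{p^i}$ for all $i\geq1$, and $F^a$ is separable over $F$.
\end{lemma}
\begin{proof}
We have $F^p\subset F\cap K^p\subsetneq F$ and $[F:F^p]=p$. This gives the first claim for $i=1$, and the general case follows by iteration. If $F^a/F$ were inseparable, there would be a finite extension $F'\subset K$ of $F$ and an element $y\in K\setminus F'$ with $y^p\in F'$. This contradicts the first claim for $F'$.
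\end{proof}

Call a finitely generated $k$-algebra $R\subset k((q))$ \emph{admissible} if it has dimension one, $R\not\subset k[[q]]$, and $\Theta R\ne0$. We always denote its fraction field by $F$. A prime $\ell$ is \emph{good} for $R$ if the following conditions hold.
\begin{enumerate}
\item[(G1)] The $\ell+1$ homomorphisms $g\mapsto g|\gamma$, for $\gamma\in H_\ell$, are distinct on $R$. They are permuted by every automorphism of $\overline K$ which fixes $R$ pointwise.
\item[(G2)] For $g\in R$ and $\gamma\in H_\ell$, the series $g|\gamma$ is integral over $R$.
\end{enumerate}
Both conditions pass to the normalization of $R$. A \emph{Hecke ring} is a normal admissible ring for which almost all primes are good.

Let $R$ be a Hecke ring, let $\ell$ be good, and let $g\in R$. The symmetric functions of the $g|\gamma$ lie in $F$ by (G1) and Lemma~\ref{lem:sep}, and hence in $R$ by (G2). In particular, $R$ is stable under $T_\ell$ and $R^\times$ is stable under $N_\ell$. Moreover, $F^a$ is stable under $[\ell,0]^{\pm1}$ and $[1,1]$. It is therefore stable under $q\mapsto\xi q$ whenever $\xi$ has $\ell$-power order.

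\begin{lemma}\label{lem:good}
Let $R$ be admissible, and let $f\in R$ have negative order. If $T_\ell R\subset R$ and $\ell\nmid\ord f$, then $\ell$ is good for $R$.
\end{lemma}
\begin{proof}
The series $f|\gamma$ have distinct leading terms, so the $\ell+1$ homomorphisms are distinct. An automorphism fixing $R$ preserves their sum. It therefore permutes them, by linear independence of characters.

By the same independence, there are $g_0,\dots,g_\ell\in R$ for which the matrix $(g_i|\gamma)$ is invertible. Hence there are $c_{\gamma,i}\in K$ such that
\[
 g|\gamma=\sum_i c_{\gamma,i}\,T_\ell(gg_i)\qquad\text{for all }g\in R.
\]
The $R$-algebra generated by $R|\gamma$ thus lies in a finitely generated $R$-module. Since $R$ is noetherian, this proves (G2).
\end{proof}

For example, $k[j]$ and $k[q^{-1}]$ are Hecke rings for which every $\ell\ne p$ is good. If $R$ is a Hecke ring, then so are $V_mR$ and $\varphi(R)$. We also need to form composita.

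\begin{lemma}\label{lem:comp}
Let $R$ and $R'$ be Hecke rings with $R'\subset F^a$. Then the normalization of $RR'$ is a Hecke ring.
\end{lemma}
\begin{proof}
Only (G1) needs proof. Choose $f'\in R'$ of negative order, and let $P\in F[Y]$ be its minimal polynomial. Let $\ell\nmid\ord f'$ be good for both rings, let $\rho$ be an automorphism of $\overline K$ fixing $RR'$, and let $\gamma\in H_\ell$. There are $\gamma_1,\gamma_2\in H_\ell$ such that
\[
 \rho(g|\gamma)=g|\gamma_1\quad(g\in R),\qquad
 \rho(g|\gamma)=g|\gamma_2\quad(g\in R').
\]
Apply $\gamma$, then $\rho$, and then $\gamma_1^{-1}$ to the equation $P(f')=0$. We find that $f'|\gamma_2\gamma_1^{-1}$ is a root of $P$.

If $\gamma_1\ne\gamma_2$, then $\gamma_2\gamma_1^{-1}$ has the form $[\ell^{\pm2},*]$, or the form $[1,b/\ell]$ with $\ell\nmid b$. In the first case the root has order $\ell^{\pm2}\ord f'$. In the second, its leading term is that of $f'$ times a primitive $\ell$th root of unity. Since $P$ has finitely many roots, this occurs for only finitely many $\ell$.
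\end{proof}

\section{An Eisenstein unit}\label{sec:unit}

Call $u\in k((q))^\times$ \emph{Eisenstein} if $N_\ell u\in k^\times u^{\ell+1}$ for almost all $\ell$. Monomials are Eisenstein, as is $\Delta$. We find such an element by letting the Hecke operators act on divisors at infinity, as in the proof of the Manin--Drinfeld theorem \cite{Drinfeld}.

A normal admissible ring $R$ is the coordinate ring of a smooth affine curve. The valuation $\ord$ defines one of its places at infinity, which we call $\infty$. The space $R^\times\otimes\Q$ is finite-dimensional. Every divisor class of degree zero over $k=\overline{\F}_p$ is torsion. Thus, for any other place $P$ at infinity, there is a unit with divisor $n(\infty-P)$ for some $n\geq1$. In that case $\ord$ is a nonzero linear form on $R^\times\otimes\Q$. Note that
\begin{equation}\label{eq:ord}
 \ord N_\ell u=(\ell+1)\ord u,\qquad \ord V_\ell u=\ell\ord u,\qquad \ord\varphi(u)=\ord u.
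\end{equation}
If commuting operators on a finite-dimensional space have a common eigenvector in the dual, then they have a common eigenvector with the same eigenvalues in the space itself. We will use this repeatedly together with \eqref{eq:ord}.

\begin{lemma}\label{lem:monomial}
If $t\in K^\times$ and $V_\ell t\in k^\times t^\ell$, then $t$ is a monomial.
\end{lemma}
\begin{proof}
Otherwise $t=cq^r(1+bq^x+\cdots)$ with $b\ne0$ and $x>0$. Then $q^{\ell r+x}$ occurs in $t^\ell$ but not in $V_\ell t$.
\end{proof}

\begin{proposition}\label{prop:unit}
If $R$ is a Hecke ring, then $F^a$ contains a nonconstant Eisenstein element.
\end{proposition}
\begin{proof}
Fix $f\in R$ of negative order and a good prime $m$. Suppose first that some automorphism $\rho$ of $\overline K$ over $F$ moves the homomorphism $V_m$. By Lemma~\ref{lem:comp}, the normalization $R'$ of $R\cdot V_mR$ is a Hecke ring. By (G1), $\rho$ maps its fraction field into $K$, and
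\[
 \ord\rho(f)=\ord f<0,\qquad \ord\rho(V_mf)=\frac{\ord f}{m}\ne\ord V_mf.
\]
So $\ord$ and $\ord\circ\rho$ define distinct places at infinity of $R'$. By \eqref{eq:ord}, the operators $N_\ell$, for $\ell$ good for $R'$, have a common eigenvector in $R'^\times\otimes\Q$ with eigenvalues $\ell+1$. Clearing its denominator gives the required element.

If there is no such $\rho$, then $V_mR\subset R$. We show that $q\in F^a$ in this case. Fix a good prime $\ell\ne m$, and let $R_i$ be the normalization of the ring generated by all $g(\xi q)$ with $g\in R$ and $\xi^{\ell^i}=1$. This is an admissible subring of $F^a$. It is stable under $V_m$, because $\xi\mapsto\xi^m$ permutes these roots of unity.

If some $R_i$ has two places at infinity, then \eqref{eq:ord} gives a nonconstant $u\in R_i^\times$ with $V_mu\in k^\times u^m$. By Lemma~\ref{lem:monomial}, we have $q\in F^a$. Otherwise, every nonzero element of every $R_i$ has order at most $0$. The span of all the $f(\xi q)$ then has dimension at most $1-\ord f$. This dimension bounds the number of classes modulo $\ell^i$ met by the exponents of $f$, for every $i$. Hence $f$ is a Laurent polynomial, and again $q\in F^a$.
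\end{proof}

\section{Algebraicity over the \texorpdfstring{$j$}{j}-line}\label{sec:alg}

Put $\A:=k(j)^a$. Since every $\ell\ne p$ is good for $k[j]$, this field is stable under all $[r,b]$. In particular, restricting a Laurent series in $\A$ to a residue class of exponents, with modulus prime to $p$, gives another element of $\A$. We also have
\begin{equation}\label{eq:eis}
 \sum_{p\nmid n}\sigma_1(n)q^n\in\A.
\end{equation}
This follows from classical congruences \cite{SD}. For $p=2,3$, the series is $\Delta=1/j$. For $p\geq5$, it is $B-B^p$ with $B=(1-E_{p+1})/24$, and $E_{p+1}^{p-1}=E_{p+1}^{p-1}/E_{p-1}^{p+1}$ lies in $k(j)$.

\begin{proposition}\label{prop:alg}
Let $R$ be a Hecke ring. If $F^a$ contains an Eisenstein element which is not a monomial, then $F^a=\A$.
\end{proposition}
\begin{proof}
Write this element as $u=cq^av^{p^i}$, where $v\in1+qk[[q]]$ and $\Theta v\ne0$. Then $N_\ell v=v^{\ell+1}$ for almost all $\ell$. Fix a good prime $m$, and set
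\[
 w:=\frac{V_mv}{v^m},\qquad g:=\frac{\Theta w}{w}=\sum_{n\geq1}a(n)q^n.
\]
We have $w\in F^a$, since $w^{p^i}$ is a constant multiple of $V_mu/u^m$. Also $g\ne0$, since its leading term is that of $-m\Theta v/v$. Thus $F^a=k(w)^a$, and it suffices to show that $w\in\A$.

There is a finite set of primes $S\ni p$ outside which $N_\ell w=w^{\ell+1}$. Logarithmic differentiation gives
\[
 a(\ell n)+\ell a(n/\ell)=(\ell+1)a(n)\qquad(\ell\notin S).
\]
Hence $a(dn)=a(d)\sigma_1(n)$ whenever $d$ is a product of primes in $S$ and $n$ is prime to $S$. Writing $w$ as a product of factors $1-c_nq^n$ shows that $a(pn)=a(n)^p$. We may therefore choose such a $d$ with $p\nmid d$ and $a(d)\ne0$, and we have
\[
 h:=g-g^p=\sum_{p\nmid n}a(n)q^n.
\]

Let $D$ be the product of $d$ and the primes in $S\setminus\{p\}$. For $r\in\Z/D\Z$, let $g_r$ and $h_r$ be the parts of $g$ and $h$ with exponents in the class $r$. Put
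\[
 I:=\{r:h_r\ne0\},\qquad I':=\{d\}\cup\{r:h_r=0\}.
\]
By \eqref{eq:eis},
\[
 h_d=a(d)\sum_{\substack{n\equiv1\ (D/d)\\ p\nmid n}}\sigma_1(n)q^{dn}\in\A.
\]
So $h_r\in\A$ for all $r\in I'$. Since $d\in I$, we have $|I|+|I'|=D+1$, and consequently
\begin{equation}\label{eq:diff}
 I-I'=\Z/D\Z.
\end{equation}

Suppose now that $w\notin\A$. Let $L$ be the field generated over $\A$ by the series $w(\zeta q)$ and $g(\zeta q)$ with $\zeta^D=1$. It is a finitely generated transcendental extension of $\A$, so it has a nonzero $\A$-derivation $\partial$. Extend $\partial$ to the separable closure of $L$ in $K$, and define $x_\zeta,y_\zeta\in K$ by
\[
 \partial\bigl(w(\zeta q)\bigr)=x_\zeta\Theta\bigl(w(\zeta q)\bigr),\qquad
 \partial\bigl(g(\zeta q)\bigr)=(x_\zeta\Theta+y_\zeta)\bigl(g(\zeta q)\bigr).
\]
We will show that all $x_\zeta$ and $y_\zeta$ vanish.

By Lemma~\ref{lem:sep}, $F^a$ is separable over $k(w)$. This has two consequences. First, $\Theta F^a\subset gF^a$. Second, the derivation $\partial-x_\zeta\Theta$ vanishes on the image of $F^a$ under $q\mapsto\zeta q$. Fix a good prime $\ell\notin S$, and let $\xi$ be a root of unity of $\ell$-power order. Then $w(\xi q)\in F^a$, so $g(\xi q)/g\in F^a$. Since $\partial$ kills $p$th powers, we obtain
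\[
 \partial\bigl(h(\zeta\xi q)\bigr)=\partial\bigl(g(\zeta\xi q)\bigr)
 =(x_\zeta\Theta+y_\zeta)\bigl(g(\zeta\xi q)\bigr),
\]
where $x_\zeta$ and $y_\zeta$ do not depend on $\xi$.

Multiply by $\zeta^{-r}/D$ and sum over $\zeta$. For $r\in I'$, the left-hand side becomes $\partial(h_r(\xi q))=0$. With $X_t:=D^{-1}\sum_\zeta\zeta^tx_\zeta$ and $Y_t:=D^{-1}\sum_\zeta\zeta^ty_\zeta$, this gives
\[
 \sum_{s\bmod D}(X_{s-r}\Theta+Y_{s-r})\bigl(g_s(\xi q)\bigr)=0\qquad(r\in I').
\]
Next fix $n\geq1$, multiply by $\xi^{-n}$, and average over the $\xi$ with $\xi^{\ell^\nu}=1$. Only the terms of $g$ with exponent congruent to $n$ modulo $\ell^\nu$ survive. Letting $\nu\to\infty$ and taking the $q$-adic limit, we find that
\begin{equation}\label{eq:XY}
 (nX_{n-r}+Y_{n-r})\,a(n)=0\qquad(n\geq1,\ r\in I').
\end{equation}

Each class $s\in I$ contains an $n$ with $p\nmid n$ and $a(n)\ne0$. It also contains $p^tn$ for some $t\geq1$, and $a(p^tn)\neq0$. Applying \eqref{eq:XY} to both indices gives $X_{s-r}=Y_{s-r}=0$. By \eqref{eq:diff}, all $X_t$ and $Y_t$ vanish, and hence so do all $x_\zeta$ and $y_\zeta$. This contradicts $\partial\ne0$.
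\end{proof}

\section{Descent to a modular curve}\label{sec:descent}

We recall what we need about modular functions modulo $p$; see \cite{DR,Igusa} and \cite[Chapter 10]{KM}. Let $\mathcal O$ be the valuation ring of our place in the field generated by the roots of unity of order prime to $p$. For $N\geq3$ prime to $p$, the curve $X(N)$ has a smooth projective model over $\mathcal O$ with geometrically connected fibres, on which $\SL_2(\Z)$ acts. A modular function defined over the fraction field of $\mathcal O$ and holomorphic on $\mathbb H$ is regular on this model away from the cusps if and only if its Fourier coefficients lie in $\mathcal O$.

Taking $q$-expansions identifies the function field of the special fibre with a field $\M_N\subset K$. It is Galois over $k(j)$, with group $\SL_2(\Z/N\Z)/\{\pm1\}$. The union $\M$ of these fields is stable under $\varphi$, and is unramified over each $\M_N$ away from the cusps. Let $G$ be the group of matrices in $\operatorname{GL}_2(\Z_{(p)})$ with positive determinant, modulo scalars. Each element of $G$ has the form $\gamma_0[r,b]$ with $\gamma_0\in\SL_2(\Z)$. So the action of $G$ on modular functions reduces to an action on $\M$, in which $[r,b]$ acts as before.

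We also use the theorem of Voloch \cite{Voloch} that $q$ is transcendental over $k(j)$.

The next result rules out noncongruence coverings. Over $\mathbb C$, results of this kind come from the congruence subgroup property; see, for example, \cite{Berger}. Our coverings may be wildly ramified, so we use units instead.

\begin{proposition}\label{prop:descent}
Let $R$ be a Hecke ring. If $F^a=k(q)^a$, then $R\subset k(q)$. If $F^a=\A$, then $R\subset\M$.
\end{proposition}
\begin{proof}
In the first case, put $x:=q^{-1}$ and $\mathcal N:=\bigcup_{p\nmid n}k(q^{1/n})$. In the second, put $x:=j$ and $\mathcal N:=\M$. In both cases, $\mathcal N$ is Galois over $k(x)$, and we must show that $F\subset\mathcal N$.

The elements of $R$ are algebraic over $\F_p(x)$, so they have finite orbits under $\varphi$. By Lemma~\ref{lem:comp}, we may enlarge $R$ and assume that $x\in R$ and $\varphi(R)=R$. For $y$ in a finite extension $L\subset K$ of $\mathcal N$, the rule
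\[
 y\longmapsto \operatorname{Norm}_{L/\mathcal N}(y)^{1/[L:\mathcal N]}
\]
is independent of $L$. It defines a projection from $(F^a)^\times\otimes\Q$ onto $\mathcal N^\times\otimes\Q$. Its kernel $W$ is stable under $\varphi$ and all $[r,b]$, since these automorphisms of $K$ preserve $\mathcal N$.

Suppose that $F\neq F_1:=F\cap\mathcal N$. Since $x\in F_1$ has order $-1$, the place $\infty$ is unramified over $F_1$. There is therefore another place $P$ of $F$ above the same place of $F_1$. It is a pole of $x$, and hence lies at infinity. A unit with divisor $n(\infty-P)$ has constant norm to $F_1$. Since $F$ and $\mathcal N$ are linearly disjoint over $F_1$, this unit lies in $W$.

Thus $\ord$ is nonzero on $(R^\times\otimes\Q)\cap W$. This space is stable under $\varphi$ and almost all $N_\ell$. By \eqref{eq:ord}, it contains a nonconstant Eisenstein unit $u$ with $\varphi(u)\in k^\times u$. We normalize its leading coefficient to be $1$, so that $u\in\F_p((q))$.

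In the first case, $u$ is not a monomial, because $u\in W$. Proposition~\ref{prop:alg} then gives $k(q)^a=\A$, contrary to Voloch's theorem.

In the second case, $u$ is not a monomial by Voloch's theorem. Every element of $\F_p((q))$ with leading coefficient $1$ has a unique expansion
\[
 u=q^a\prod_{p\nmid n}(1-q^n)^{c(n)},\qquad c(n)\in\Z_p.
\]
It is determined by $a$ and the numbers $A_u(n):=\sum_{i\mid n}i\,c(i)$ for $p\nmid n$. The equation $N_\ell u\in k^\times u^{\ell+1}$ says that
\[
 \ell c(\ell n)+c(n)=(\ell+1)c(n)\quad(\ell\nmid n),\qquad
 \ell c(\ell n)+c(n/\ell)=(\ell+1)c(n)\quad(\ell\mid n),
\]
so that $c(\ell n)=c(n)$ for all $n$. Choose a squarefree $M>1$ prime to $p$ such that this holds for all $\ell\nmid M$. Since $u$ is not a monomial, there is a $d$ dividing a power of $M$ such that
\[
 A_u(d)\ne0,\qquad A_u(dn)=A_u(d)\sigma_1(n)\quad\text{for }(n,pM)=1.
\]

Now put
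\[
 u_1:=\pm\prod_{t\mid M}\ \prod_{\zeta^{dt}=1}u(\zeta q)^{\mu(t)M/t},
\]
with the sign that makes the leading coefficient $1$. Then $u_1\in W$. Define $u_0$ in the same way, with $\Delta(q^d)$ in place of $u$. The exponents in this product add up to zero. So $u_0$ and $u_1$ have order zero, and $u_0$ has weight zero and lies in $\M$.

For $s$ prime to $p$, we have $\prod_{\zeta^s=1}(1-\zeta^iq^i)=(1-q^{\operatorname{lcm}(i,s)})^{\gcd(i,s)}$. Hence taking the product over $\zeta^s=1$ multiplies $A_u(n)$ by $s$ if $s\mid n$, and by $0$ otherwise. It follows that $A_{u_1}$ and $A_{u_0}$ are supported on the integers $dn$ with $(n,pM)=1$, where
\[
 A_{u_1}(dn)=dM\,A_u(d)\,\sigma_1(n),\qquad
 A_{u_0}(dn)=dM\,\frac{24d}{1-p}\,\sigma_1(n).
\]
Therefore $u_0$ is nonconstant, and
\begin{equation}\label{eq:power}
 u_1^{24d}=u_0^{\alpha},\qquad \alpha:=(1-p)A_u(d)\in\Z_p\setminus\{0\}.
\end{equation}

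We claim that $\alpha$ is rational (cf.\ \cite{MP}). If $\alpha_i\in\Z$ is congruent to $\alpha$ modulo $p^i$, then $u_1^{24d}u_0^{-\alpha_i}$ is a $p^i$th power in $K$. By Lemma~\ref{lem:sep}, it is a $p^i$th power in the function field $k(j,u_0,u_1)$. Taking orders at a zero $Q$ of $u_0$ and letting $i\to\infty$ gives $24d\ord_Qu_1=\alpha\ord_Qu_0$, which proves the claim. By \eqref{eq:power}, $u_1$ is now a nonzero element of $\M^\times\otimes\Q$. This contradicts $u_1\in W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
If $\Theta R=0$, replace $R$ by the ring of its $p$th roots. This preserves the hypotheses, since $T_\ell(g^p)=(T_\ell g)^p$. As $R$ contains a series with a pole, we reach an admissible ring after finitely many steps. Its normalization is a Hecke ring by Lemma~\ref{lem:good}. By Propositions~\ref{prop:unit} and~\ref{prop:alg}, the field $F^a$ is $k(q)^a$ or $\A$. Proposition~\ref{prop:descent} completes the proof.
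\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first suppose that $f$ has coefficients in $k$. By \eqref{eq:modeq}, the ring $k[f]$ is stable under almost all $T_\ell$. Theorem~\ref{thm:ring} shows that $f\in k(q)$, or that $f\in\M_N$ for some $N\geq3$ prime to $p$. The following lemma locates the poles of $f$ and determines its expansions there.

\begin{lemma}\label{lem:poles}
If $f\in k(q)$, then $f$ is a Laurent polynomial. If $f\in\M_N$, then all its poles are cusps. Moreover, if $h\in K$ has negative order and $\Phi_\ell(h,V_\ell h)=0$, then $h=f(cq^r)$, where $0<r\in\Z_{(p)}$ and $c^{\ell-1}=1$.
\end{lemma}
\begin{proof}
Let $x\in k((\pi))$ have valuation $v(x)<0$. Since $f$ has a simple pole, there is a unique $t\in\pi k[[\pi]]$ with $x=f(t)$. Substituting $t$ for $q$ in \eqref{eq:modeq} shows that the roots of $\Phi_\ell(x,Y)$ are $f(t^\ell)$, of valuation $\ell v(x)$, and $\ell$ roots of valuation $v(x)/\ell$.

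Suppose that $f$ has a pole at a point of $k^\times$ in the first case, or at a noncuspidal point in the second. The roots of $\Phi_\ell(f,Y)$ lie in $k(q^{1/\ell})$ or in $\M$, and these fields are unramified at that point. So almost all $\ell$ divide the order of the pole, which is impossible.

For the last claim, write $h=f(t)$. The root $V_\ell h=f(V_\ell t)$ has order $\ell\ord h$, so $V_\ell t=t^\ell$. Now apply Lemma~\ref{lem:monomial}.
\end{proof}

\subsection{Rational functions}
Suppose that $f\in k(q)$ and $f\ne q^{-1}$. Then $f$ is a Laurent polynomial whose highest exponent $r$ is positive. The series $h=f(1/q)$ satisfies $\Phi_\ell(h,V_\ell h)=0$, so $f(1/q)=f(cq^r)$. Comparing highest exponents gives $r=1$, and hence $f=q^{-1}+c^{-1}q$. Since $c^{\ell-1}=1$ for almost all $\ell$, we have $c=\pm1$. Thus $f$ is trivial.

\subsection{The group}
From now on, $f\in\M_N$. Let $\Gamma$ be the stabilizer of $f$ in $G$. It contains $\Gamma(N)$. A matrix $[r,b]$ fixes a Laurent series with leading term $q^{-1}$ exactly when $r=1$ and $b\in\Z$. So the stabilizer of $j$ in $G$ is $\operatorname{PSL}_2(\Z)$, and the stabilizer of the cusp $\infty$ in $\Gamma$ is generated by $[1,1]$. The $\Gamma$-orbit of $j$ is finite, because $j$ is algebraic over $k(f)$. Hence $\Gamma(N)$ has finite index in $\Gamma$.

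We claim that, for $\gamma\in G$,
\begin{equation}\label{eq:cusps}
 \ord(f|\gamma)<0\quad\Longleftrightarrow\quad\gamma\infty\in\Gamma\infty.
\end{equation}
The implication from right to left is clear. For the converse, we may assume that $\gamma\in\SL_2(\Z)$. Put $h:=f|\gamma$, and choose $\ell\equiv1\pmod N$ for which \eqref{eq:modeq} holds. The integral matrix $\delta:=\gamma[\ell,0]\gamma^{-1}$ has determinant $\ell$ and is the identity modulo $N$. It therefore lies in $\Gamma(N)[\ell,0]\Gamma(N)$ \cite[Section 3.3]{Shimura}, so that $\Phi_\ell(f,f|\delta)=0$. Applying $\gamma$ gives $\Phi_\ell(h,V_\ell h)=0$.

By Lemma~\ref{lem:poles}, we have $h=f(e(b)q^r)$ for some $b$ and $r$. Since $f$ is not a $p$th power in $\M_N$, neither is $h$. Lemma~\ref{lem:sep} then shows that $h\notin K^p$, so $r\in\Z_{(p)}^\times$. Thus $\gamma[r,b]^{-1}\in\Gamma$, which proves \eqref{eq:cusps}.

By Lemma~\ref{lem:poles} and \eqref{eq:cusps}, the only pole of $f$ on the curve with function field $\M^\Gamma$ is $\infty$. This pole is simple, since $\M^\Gamma\subset k((q))$. We conclude that
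\begin{equation}\label{eq:field}
 \M^\Gamma=k(f).
\end{equation}

\subsection{The lift}
Let $\Gamma'$ be the intersection of the finitely many conjugates of $\Gamma(N)$ in $\Gamma$. It contains $\Gamma(N')$ for some $N'$ prime to $p$. The quotient of a smooth curve over a discrete valuation ring by a finite group is smooth \cite[Notes on Chapters 8 and 10]{KM}. So $X(N')/\Gamma'$ is a smooth projective curve over $\mathcal O$. The finite group $\Gamma/\Gamma'$ acts on its generic fibre and preserves the valuation defined by its irreducible special fibre. It therefore acts on the whole curve, and the quotient is again smooth.

The function field of the special fibre of this quotient lies in $\M^\Gamma$. By \eqref{eq:field} and L\"uroth's theorem, that fibre has genus zero. Hence $\Gamma$ has genus zero. Let $J=q^{-1}+O(q)$ be its Hauptmodul. The coefficients of $J$ lie in a cyclotomic field unramified at $p$, and have bounded denominators \cite[Theorem 3.52]{Shimura}.

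Choose $c\in\mathcal O$ such that $cJ$ has coefficients in $\mathcal O$ and nonzero reduction. The reduction lies in $\M^\Gamma$. It has no poles away from the cusps, and none at the cusps outside $\Gamma\infty$. It is therefore a polynomial in $f$. Its expansion has at most a simple pole and no constant term, so it is a nonzero multiple of $f$. Thus $c$ is a unit, and $J$ reduces to $f$.

Suppose that $f$ satisfies \eqref{eq:modeq} for a prime $\ell\neq p$. Then $\Gamma$ permutes the distinct series $f|\gamma$ with $\gamma\in H_\ell$. If $\delta\in\Gamma$ and $f|\gamma\delta=f|\gamma'$, then $\gamma\delta\gamma'^{-1}\in\Gamma$, so that $J|\gamma\delta=J|\gamma'$. Hence the symmetric functions of the $J|\gamma$ are $\Gamma$-invariant and holomorphic on $\mathbb H$.

Suppose that one of them has a pole at the cusp $\alpha\infty$, where $\alpha\in\SL_2(\Z)$. Then $\gamma\alpha\infty\in\Gamma\infty$ for some $\gamma\in H_\ell$, so $\ord(f|\gamma\alpha)<0$. Since $f|\gamma$ is integral over $k[f]$, this forces $\ord(f|\alpha)<0$. By \eqref{eq:cusps}, we have $\alpha\infty\in\Gamma\infty$. The symmetric functions are therefore polynomials in $J$. In other words, $J$ satisfies a modular equation of order $\ell$.

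It remains to show that $J$ is rational. For almost all $\ell$ and every prime $\lambda\mid\ell$ of the coefficient field, we have $J(q^\ell)\equiv T_\ell J\pmod\lambda$. So $J(q^\ell)-J^\ell$ is congruent to a polynomial in $J$. It is also $O(q)$ modulo $\lambda$, and hence vanishes modulo $\lambda$. Thus each coefficient $b$ of $J$ satisfies $b^\ell\equiv b\pmod\lambda$. Every automorphism of the cyclotomic coefficient field is the Frobenius of infinitely many $\ell$, so $b\in\Q$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The preceding arguments prove the theorem over $k$. They show in particular that every solution over $k$ has coefficients in $\F_p$.

Now let $f$ have coefficients in any field of characteristic $p$, and put $C:=\F_p[a_1,a_2,\dots]$. Each $\Phi_\ell$ has coefficients in $C$. Fix one $\ell$, and write $\Phi_\ell=\sum_{i=0}^{\ell+1}(-1)^is_i(X)Y^{\ell+1-i}$. Here $s_0=1$, the polynomial $s_1$ is monic of degree $\ell$, and $\deg s_i\leq\ell+1$. We have
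\[
 f(q^\ell)=s_1(f)-\sum_{i\geq2}(-1)^is_i(f)f(q^\ell)^{1-i}.
\]
The coefficient of $q^{n+1-\ell}$ expresses $\ell a_n$ as a polynomial in $a_1,\dots,a_{n-1}$ and the coefficients of $\Phi_\ell$. So $C$ is a finitely generated domain over $\F_p$.

Every homomorphism $C\to k$ sends $f$ to a solution over $k$, and therefore kills $a_n^p-a_n$. By the Nullstellensatz, $a_n^p=a_n$ for all $n$. Hence $f\in\F_p((q))$, and the theorem follows from the case already proved.
\end{proof}

\end{document}
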